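\documentclass[11pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DF}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PSL}{PSL(2,\mathbb{C})}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\inte}{int}

\title{An elementary proof that deformation spaces of Kleinian surface groups are not locally connected}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Magid proved that $AH(S\times I)$ is not locally connected when $S$ is a closed surface of genus at least two. We give a short proof of this theorem, based on trace computations and ping-pong arguments for an explicit sequence of representations. The only result we use from the deformation theory of Kleinian groups is that a limit of discrete, faithful representations is discrete and faithful.
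\end{abstract}

\section{Introduction}\label{introduction}

Let $S$ be a closed, orientable surface of genus at least two. The deformation space $AH(S\times I)$ consists of the conjugacy classes of discrete, faithful representations of $\pi_1(S)$ in $\PSL$, with the algebraic topology. Its interior is a cell, but its boundary is complicated. McMullen \cite{McMullen} used the wrapping construction of Anderson and Canary \cite{AC} to show that the interior self-bumps. Bromberg \cite{Bromberg} then proved that the analogous space of punctured torus groups is not locally connected, and conjectured the same for other surfaces. Magid settled the closed case.

\begin{thm}[Magid \cite{Magid}]\label{main theorem}
For every closed, orientable surface $S$ of genus $g\geq 2$, the space $AH(S\times I)$ is not locally connected.
\end{thm}

Bromberg and Magid both construct a local model by drilling and filling hyperbolic $3$-manifolds, which requires the deformation theory of cone-manifolds. The model at first describes only a dense subset of a neighborhood. To reach the whole neighborhood, Bromberg uses Minsky's classification of punctured torus groups. Magid uses the Density Theorem, together with a filling theorem that gives fine estimates on complex length.

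Our proof of Theorem \ref{main theorem} uses none of these tools, and it does not assume Bromberg's theorem or any description of the boundary of the Maskit slice. In place of a local model, we need only one convergent sequence and one necessary condition for discreteness. The condition applies to all points of $AH(S\times I)$, geometrically finite or not, so density plays no role. The same argument reproves Bromberg's theorem. It does not recover the local models or the filling estimates, which are of independent interest.

Here is an outline. Let $F=\langle a,b\rangle\subset\pi_1(S)$ be the fundamental group of a one-holed torus in $S$. For $\mu\in\C$, define a representation $\sigma_\mu$ of $F$ by
\[
\sigma_\mu(a)(z)=\mu+\frac1z,\qquad \sigma_\mu(b)(z)=z+2,
\]
and let $\M$ be the Maskit slice, the set of $\mu$ for which $\sigma_\mu$ is discrete and faithful. Throughout the paper we set
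\[
\nu=1+\frac{7i}{4}\qquad\text{and}\qquad f_n(u)=4\cos^2\left(\frac{\pi}{n+u}\right),
\]
where $n$ is a positive integer and $\im u>0$.

In Section \ref{rectangle section}, we find a rectangle $R$ around $\nu$ such that discrete, faithful representations of $F$ cannot converge to $\sigma_{3\nu}$ while the squared trace of $b$ runs through the loops $f_n(\partial R)$, $n\to\infty$. If they did, then precomposing with powers of a Dehn twist would produce a limit containing an elliptic element. In Section \ref{sequence section}, we use a spiral of round disks to construct discrete, faithful representations $\rho_n\to\rho_\infty$ of $\pi_1(S)$ with $\rho_\infty|_F=\sigma_{3\nu}$ and $\tr^2\rho_n(b)=f_n(\nu)$. On a connected set containing $\rho_n$ and $\rho_\infty$, the squared trace of $b$ must take a value in $f_n(\partial R)$. This gives the theorem in Section \ref{final section}.

Several of the ideas come from earlier work. The mechanism is Bromberg's: for suitable $\mu$, a rectangle isolates a piece of the set $\{w : \mu-kw\in\M\text{ for all }k\in\Z\}$, and the translates of this piece accumulate at infinity (Proposition 4.7 and Lemma 4.14 of \cite{Bromberg}). Lemma \ref{rectangle} is an explicit substitute for his rectangle. Separating the pieces by the complex length of a short curve is the strategy of \cite{Magid}. Attaching the rest of the surface along a uniform horodisk is taken from \cite{Magid relative}, where it is applied to relative deformation spaces. Re-marking by Dehn twists goes back to Kerckhoff and Thurston \cite{KT}, and the resulting necessary condition is explained by Ito in the introduction to \cite{Ito linear}; see also \cite{Ito}. In \cite{Ito linear}, Ito also finds a linear slice of punctured torus groups that is not locally connected, using Bromberg's model and Magid's estimates. What we add is the explicit rectangle, the explicit sequence, and the observation that these two suffice.

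\section{Background}\label{background section}

We identify $\PSL$ with the group of M\"obius transformations of $\hat\C$, and write $T_t(z)=z+t$.

\subsection{Deformation Spaces}

For a finitely generated group $G$, let $\DF(G)$ be the set of discrete, faithful representations $G\to\PSL$, with the metrizable topology of convergence on generators. Then $AH(S\times I)$ is the topological quotient of $\DF(\pi_1(S))$ by conjugation. (This is also the topology it inherits from the character variety; see Chapter 4 of \cite{Kapovich}.) The projection $\rho\mapsto[\rho]$ is open, as is any quotient by a group action. We will use the following classical theorem.

\begin{thm}[Chuckrow \cite{Chuckrow}, J\o rgensen \cite{Jorgensen}]\label{closed}
If $G$ is finitely generated and not virtually abelian, then $\DF(G)$ is closed in $Hom(G,\PSL)$.
\end{thm}

\subsection{Klein-Maskit Combination}

We say that a transformation $h$ \emph{displaces} a set $X$ if $h(X)\cap X=\emptyset$. A representation $\rho$ is discrete and faithful if there is a nonempty open subset of $\hat\C$ that is displaced by $\rho(\gamma)$ for every $\gamma\neq1$. Fix the overlapping half-planes
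\[
B_1=\{z\in\C:\im z>3\}\qquad\text{and}\qquad B_2=\{z\in\C:\im z<4\}.
\]
We need only the following easy case of Maskit's combination theorem \cite{Maskit}.

\begin{lem}\label{combination}
Let $\rho$ be a representation of $G_1*_{\langle c\rangle}G_2$ with $\rho(c)=T_2$. Suppose that $\rho(\gamma)$ displaces $B_i$ whenever $\gamma\in G_i-\langle c\rangle$, for $i=1,2$. Then $\rho$ is discrete and faithful.
\end{lem}

\begin{proof}
An open set that misses $B_i$ also misses its closure in $\hat\C$. So elements of $G_1-\langle c\rangle$ send $B_1$ into $B_2-B_1$, and elements of $G_2-\langle c\rangle$ send $B_2$ into $B_1-B_2$. Every element outside $\langle c\rangle$ is an alternating product of such elements, and hence displaces $B_1\cap B_2$. It follows that every nontrivial element displaces the square $\{0<\re z<1,\ 3<\im z<4\}$.
\end{proof}

\subsection{Limits of Cyclic Groups}

The next computation is also well known; compare \cite{JM} and Section 3 of \cite{Ito}.

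\begin{lem}\label{powers}
Suppose that $A_j\to T_2$ in $\PSL$ and $\tr^2A_j=f_{n_j}(u_j)$, where $n_j\to\infty$ and $u_j\to u\in\C$. Then $A_j^{n_j}\to T_{-2u}$.
\end{lem}

\begin{proof}
Lift the $A_j$ to matrices in $SL(2,\C)$ converging to $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$, and put $\theta_j=\pi/(n_j+u_j)$. For large $j$ we have $\tr A_j=2\cos\theta_j$, so $N_j=A_j-(\cos\theta_j)I$ satisfies $N_j^2=-(\sin^2\theta_j)I$. De Moivre's formula and the identity $n_j\theta_j=\pi-u_j\theta_j$ give
\[
A_j^{n_j}=\cos(n_j\theta_j)I+\frac{\sin(n_j\theta_j)}{\sin\theta_j}N_j
=-\cos(u_j\theta_j)I+\frac{\sin(u_j\theta_j)}{\sin\theta_j}N_j.
\]
Since $\theta_j\to0$, this converges to $\left(\begin{smallmatrix}-1&2u\\0&-1\end{smallmatrix}\right)$, which represents $T_{-2u}$.
\end{proof}

\section{An Obstruction to Convergence}\label{rectangle section}

Let $\tau$ be the automorphism of the free group $F=\langle a,b\rangle$ given by $\tau(a)=ba$ and $\tau(b)=b$. Since $T_t\,\sigma_\mu(a)=\sigma_{\mu+t}(a)$, we have $\sigma_\mu\circ\tau=\sigma_{\mu+2}$, and so $\M+2=\M$. Everything else we need to know about $\M$ comes from the two words that become parabolic at the familiar cusps $2i$ and $1+i\sqrt3$ (see \cite{KS}).

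\begin{lem}\label{elliptics}
Let $\mu=x+iy\in\M$. Then $y\neq0$. If $x$ is an even integer then $|y|\geq2$, and if $x$ is an odd integer then $|y|\geq\sqrt3$.
\end{lem}

\begin{proof}
We may assume $0\leq x<2$. The group $\sigma_\mu(F)$ is discrete and torsion-free, so none of its elements has trace in the real interval $(-2,2)$. Using the matrices $\left(\begin{smallmatrix}i\mu&i\\i&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ for the generators, we find
\[
\tr\sigma_\mu(a)=i\mu\qquad\text{and}\qquad\tr\sigma_\mu(ab^{-1}a)=-1-(\mu-1)^2.
\]
If $x=0$, the first trace is $-y$, so $|y|\geq2$. If $x=1$, the second is $y^2-1$, so $|y|\geq\sqrt3$. If $0<x<2$ and $y=0$, the second lies in $(-2,-1]$, which is impossible.
\end{proof}

Define
\[
R=\left\{u\in\C \;:\; \frac12\leq\re u\leq\frac32,\quad\frac{21}{16}\leq\im u\leq\frac{21}{8}\right\}.
\]
The point $\nu$ lies in the interior of $R$.

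\begin{lem}\label{rectangle}
If $u\in\partial R$, then $3\nu-2u$ and $3\nu-4u$ do not both lie in $\M$.
\end{lem}

\begin{proof}
Suppose they do, and write $3\nu-2u=x_1+iy_1$ and $3\nu-4u=x_2+iy_2$. Since $3\nu=3+\frac{21}{4}i$, we have $y_1=0$ on the top side of $R$ and $y_2=0$ on the bottom side. Lemma \ref{elliptics} rules out both. On the vertical sides, $(x_1,x_2)$ is $(2,1)$ or $(0,-3)$. Lemma \ref{elliptics} then gives the contradiction
\[
\frac{21}{4}=2y_1-y_2=2|y_1|+|y_2|\geq4+\sqrt3>\frac{21}{4},
\]
where we have used that $y_1\geq0\geq y_2$ on $R$.
\end{proof}

\begin{prop}\label{obstruction}
There is no sequence $\xi_j\in\DF(F)$ such that $\xi_j\to\sigma_{3\nu}$ and $\tr^2\xi_j(b)\in f_{n_j}(\partial R)$ for some integers $n_j\to\infty$.
\end{prop}

\begin{proof}
Given such a sequence, write $\tr^2\xi_j(b)=f_{n_j}(u_j)$ with $u_j\in\partial R$, and pass to a subsequence so that $u_j\to u\in\partial R$. For $k=1,2$, the representation $\xi_j\circ\tau^{kn_j}$ is discrete and faithful. It sends $b$ to $\xi_j(b)\to T_2$, and by Lemma \ref{powers} it sends $a$ to
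\[
\xi_j(b)^{kn_j}\,\xi_j(a)\longrightarrow T_{-2ku}\,\sigma_{3\nu}(a)=\sigma_{3\nu-2ku}(a).
\]
By Theorem \ref{closed}, both $3\nu-2u$ and $3\nu-4u$ lie in $\M$, contrary to Lemma \ref{rectangle}.
\end{proof}

\section{Constructing a Convergent Sequence}\label{sequence section}

Cut $S$ into a one-holed torus and a one-holed surface of genus $g-1$. This gives a splitting $\pi_1(S)=F*_{\langle c\rangle}H$, and we choose the free basis $a,b$ of $F$ so that $c=ba^{-1}b^{-1}a$. The goal of this section is the following.

\begin{prop}\label{sequence}
There is a convergent sequence $\rho_n\to\rho_\infty$ in $\DF(\pi_1(S))$, defined for all large $n$, such that $\rho_\infty|_F=\sigma_{3\nu}$ and $\tr^2\rho_n(b)=f_n(\nu)$.
\end{prop}

We first define $\rho_n$ on $F$ and then extend it over $H$. Throughout the section $n$ is sufficiently large, and we often omit it from the notation. All limits are taken as $n\to\infty$.

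\subsection{A Spiral of Disks}

Let $L=2\Z+\nu\Z$. Since $|\nu|^2=65/16>4$ and $\im\nu=7/4$, the points $t\in L$ satisfy
\begin{equation}\label{lattice}
|t|>2\ \text{ unless } t\in\{0,\pm2\},\qquad |t-1|>\tfrac32\ \text{ unless } t\in\{0,2\}.
\end{equation}
Thus the unit disks centered on $L$ form horizontal chains of tangent disks, with gaps between the chains. We bend this pattern into a spiral, in the manner of the Doyle spirals of circle packing \cite{BDS}.

Put $\varepsilon=\pi i/(n+\nu)$. For $t\in\C$, define an affine map $E_t$ by
\[
1+\varepsilon E_t(z)=e^{\varepsilon t}(1+\varepsilon z).
\]
Then $t\mapsto E_t$ is a homomorphism with kernel $2(n+\nu)\Z\subset L$, and $E_t\to T_t$ for each fixed $t$. Let $K$ be the abelian group $\{E_t:t\in L\}$.

Let $D$ be the open disk with center $0$ and radius $r=|E_2(0)|/(1+|e^{2\varepsilon}|)$. The disk $E_2(D)$ has center $E_2(0)$ and radius $|e^{2\varepsilon}|r$, so it is externally tangent to $D$ at a point $p$. Set $p^-=E_{-2}(p)\in\partial D$ and $p^+=E_2(p)\in\partial E_2(D)$. We have $r\to1$ and $(p^-,p,p^+)\to(-1,1,3)$. Finally, let $O=\{z:|z-1|<\frac12\}$.

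\begin{lem}\label{disks}
For all large $n$, every $E\in K-\{1\}$ displaces $D$ and displaces $O$. Moreover, $E(D)\cap O=\emptyset$ unless $E=E_2$.
\end{lem}

\begin{proof}
We may assume that $|\varepsilon|\leq\frac14$ and that $D$ and $O$ lie in $\Delta=\{|z|\leq2\}$. There is nothing to prove unless $E(z)=z'$ for some $z,z'\in\Delta$. In that case, integrate along the segment from $z$ to $z'$ to define
\[
t=\int_z^{z'}\frac{d\zeta}{1+\varepsilon\zeta}.
\]
Then $|t|\leq8$ and $e^{\varepsilon t}=(1+\varepsilon z')/(1+\varepsilon z)$. Hence $E=E_t$, and $t\in L$ because $L$ contains the kernel.

So it suffices to consider the nonzero $t\in L$ with $|t|\leq8$, a finite set independent of $n$. For each of these, $E_t(D)$ converges to the unit disk about $t$, and $E_t(O)$ converges to $O+t$. By (\ref{lattice}), each pair of disks in the statement converges to a pair with disjoint closures, except for the pairs $D$, $E_{\pm2}(D)$. These are disjoint by the choice of $r$.
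\end{proof}

\subsection{The Punctured Torus Groups}

Let $J$ be the M\"obius involution fixing $p^-$ and $p$. Both points lie on $\partial D$, so $J$ exchanges $D$ with $\hat\C-\overline D$. It converges to the involution fixing $\pm1$, which is $z\mapsto1/z$. Let $\Gamma$ be the group generated by $J$ and $K$, and let
\[
X=O-\left(\overline D\cup E_2(\overline D)\right).
\]
This open set contains $1+\frac i4$ for large $n$. By Lemma \ref{disks}, it misses $E(\overline D)$ for every $E\in K$.

\begin{lem}\label{ping pong}
The group $\Gamma$ is the free product $\langle J\rangle*K$, and each of its nontrivial elements displaces $X$.
\end{lem}

\begin{proof}
It suffices to show that every nontrivial reduced word displaces $X$. Nontrivial elements of $K$ do so because $X\subset O$. Any other such word has the form
\[
h=h_0Jh_1J\cdots Jh_m,
\]
where $m\geq1$, each $h_i\in K$, and $h_i\neq1$ for $0<i<m$. The set $h_m(X)$ misses $\overline D$, so $Jh_m(X)\subset D$. For $0<i<m$, the open set $h_i(D)$ misses $\overline D$, so $Jh_i(D)\subset D$. Therefore $h(X)\subset h_0(D)$, which misses $X$.
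\end{proof}

Define $\eta_n:F\to\Gamma$ by
\[
\eta_n(a)=E_{3\nu}J\qquad\text{and}\qquad\eta_n(b)=E_2.
\]
Since $E_2$ has multiplier $e^{2\varepsilon}$, we have
\begin{equation}\label{eta}
\eta_n\to\sigma_{3\nu}\qquad\text{and}\qquad\tr^2\eta_n(b)=4\cosh^2\varepsilon=f_n(\nu).
\end{equation}

\begin{lem}\label{faithful}
The representation $\eta_n$ is discrete and faithful.
\end{lem}

\begin{proof}
The group $\Gamma$ is discrete by Lemma \ref{ping pong}. In the image of a reduced word in $a$ and $b$, each letter $a^{\pm1}$ contributes one $J$. The element of $K$ between two consecutive $J$'s is $E_{2k\pm3\nu}$ if they come from a subword $ab^ka$ or $a^{-1}b^ka^{-1}$. It is $E_{2k}$, with $k\neq0$, if they come from $ab^ka^{-1}$ or $a^{-1}b^ka$. None of these subscripts lies in $2(n+\nu)\Z$. So by Lemma \ref{ping pong}, a reduced word involving $a$ has nontrivial image. Also $\eta_n(b^k)=E_{2k}\neq1$ for $k\neq0$.
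\end{proof}

\noindent\textit{Remark.} Using $E_{3\nu}$ in place of $E_\nu$ is an explicit form of the wrapping construction of \cite{AC}. It puts $3\nu-2u$ and $3\nu-4u$ on opposite sides of the real axis for $u$ near $\nu$, which is what allows a rectangle to enclose $\nu$ in Lemma \ref{rectangle}.

\subsection{Extension to the Closed Surface}

To extend $\eta_n$ over $H$, we need a horodisk for $\eta_n(c)$ whose size does not depend on $n$. Let $\phi_n$ be the M\"obius transformation taking $(p^-,p,p^+)$ to $(0,\infty,1)$. Then $\phi_n$ converges to
\[
\phi_\infty(z)=\frac12+\frac1{z-1}.
\]

\begin{lem}\label{horodisk}
For all large $n$, we have $\phi_n\eta_n(c)\phi_n^{-1}=T_2$, and $\phi_n\eta_n(\gamma)\phi_n^{-1}$ displaces $B_1$ for every $\gamma\in F-\langle c\rangle$.
\end{lem}

\begin{proof}
We have $\eta_n(c)=J'J$, where $J'=E_2JE_{-2}$ is the involution fixing $p$ and $p^+$. Conjugation by $\phi_n$ takes $J$ to $z\mapsto-z$ and $J'$ to $z\mapsto2-z$. This proves the first claim, and shows that $\Gamma'=\phi_n\Gamma\phi_n^{-1}$ contains the group
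\[
Q=\{z\mapsto\pm z+2k \;:\; k\in\Z\}.
\]

The disks $D$ and $E_2(D)$ are tangent at $p$, so $\phi_n$ takes them to disjoint half-planes bounded by distinct parallel lines through $0$ and $1$. If $\Sigma$ is the open strip between these lines, then $\phi_n(X)=\Sigma\cap\phi_n(O)$. The map $\phi_\infty$ takes the compact set $\hat\C-O$ to $\{|z-\frac12|\leq2\}$, so $\phi_n$ takes it into $\{|z|<3\}$ for large $n$. Hence
\[
\Sigma\cap Y\subset\phi_n(X),\qquad\text{where } Y=\{z\in\C:|\im z|>3\}.
\]
The group $Q$ preserves $Y$, and the images of $\Sigma$ under $Q$ are the strips $\Sigma+k$, $k\in\Z$. So the images of $\Sigma\cap Y$ under $Q$ fill an open dense subset $Y_0$ of $Y$.

Suppose $h\in\Gamma'$ does not displace $B_1$. Then $h(Y)\cap Y$ is a nonempty open set, and each of $Y_0$ and $h(Y_0)$ meets it in an open dense subset. Thus $h(Y_0)$ meets $Y_0$, and there are $q,q'\in Q$ such that $hq(\phi_n(X))$ meets $q'(\phi_n(X))$. Lemma \ref{ping pong} gives $hq=q'$, so $h\in Q$. The maps $z\mapsto-z+2k$ displace $B_1$, so $h\in\langle T_2\rangle$. The second claim follows because $\eta_n$ is faithful.
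\end{proof}

\begin{proof}[Proof of Proposition \ref{sequence}]
Since $g\geq2$, the once-punctured surface of genus $g-1$ has a complete hyperbolic metric of finite area. Let $\psi:H\to PSL(2,\mathbb{R})$ be its holonomy, normalized so that $\psi(c)=T_{\pm2}$. Lifting an embedded neighborhood of the cusp, we find $C>0$ such that $\psi(\gamma)$ displaces $\{\im z>C\}$ for all $\gamma\in H-\langle c\rangle$. By complex conjugation, the same holds for $\{\im z<-C\}$. Conjugate $\psi$ by $z\mapsto-z$ if necessary, and then by a vertical translation, so that $\psi(c)=T_2$ and $\psi(\gamma)$ displaces $B_2$ for all $\gamma\in H-\langle c\rangle$.

Define $\rho_n$ to be $\eta_n$ on $F$ and $\phi_n^{-1}\psi\phi_n$ on $H$. By Lemma \ref{horodisk}, the two definitions agree on $c$, and $\phi_n\rho_n\phi_n^{-1}$ satisfies the hypotheses of Lemma \ref{combination}. Hence $\rho_n\in\DF(\pi_1(S))$. Since $\eta_n$ and $\phi_n$ converge, $\rho_n$ converges to a representation $\rho_\infty$, which is discrete and faithful by Theorem \ref{closed}. The remaining assertions follow from (\ref{eta}).
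\end{proof}

\section{$AH(S\times I)$ is not locally connected}\label{final section}

We now combine Propositions \ref{obstruction} and \ref{sequence}.

\begin{proof}[Proof of Theorem \ref{main theorem}]
Let $\rho_n\to\rho_\infty$ be the sequence in Proposition \ref{sequence}, and suppose that $AH(S\times I)$ is locally connected at $[\rho_\infty]$. Fix a metric on $\DF(\pi_1(S))$ inducing its topology, and let $U_j$ be the open ball of radius $1/j$ about $\rho_\infty$. The image of $U_j$ in $AH(S\times I)$ is open, so it contains a connected neighborhood $V_j$ of $[\rho_\infty]$. Choose $n_j\geq j$ with $[\rho_{n_j}]\in V_j$.

The set $W_j=\{\tr^2\rho(b):[\rho]\in V_j\}\subset\C$ is connected. It contains $\tr^2\rho_{n_j}(b)=f_{n_j}(\nu)$, which lies in $f_{n_j}(\inte R)$. It also contains $\tr^2\rho_\infty(b)=4$, which does not lie in $f_{n_j}(R)$ because $\pi/(n_j+u)$ is not real for $u\in R$. Since $f_{n_j}$ is holomorphic and nonconstant, $f_{n_j}(\inte R)$ is open and $f_{n_j}(R)$ is compact. If $W_j$ missed $f_{n_j}(\partial R)$, then
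\[
W_j\cap f_{n_j}(\inte R)=W_j\cap f_{n_j}(R)
\]
would be a nonempty proper subset of $W_j$ that is both open and closed. Therefore $W_j$ meets $f_{n_j}(\partial R)$.

Every point of $V_j$ has a representative in $U_j$, so there is some $\xi_j\in U_j$ with $\tr^2\xi_j(b)\in f_{n_j}(\partial R)$. The restrictions $\xi_j|_F$ are discrete and faithful, and they converge to $\rho_\infty|_F=\sigma_{3\nu}$. This contradicts Proposition \ref{obstruction}.
\end{proof}

\noindent\textit{Remark.} The representations $\eta_n$ and their limit send the commutator $c$ to a parabolic. So the proof above, with $\eta_n$ in place of $\rho_n$, applies to the space of Kleinian punctured torus groups. It gives Bromberg's theorem \cite{Bromberg} at an explicit point: that space is not locally connected at $[\sigma_\mu]$ for $\mu=3+\frac{21}{4}i$.

\end{document}
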